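\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vN}{\boldsymbol{N}}
\newcommand{\vT}{\boldsymbol{T}}
\newcommand{\vzero}{\boldsymbol{0}}
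\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}

\title[Polynomial trajectories over boxes and grids]{Limit distribution of polynomial trajectories on homogeneous spaces over arbitrary boxes and on almost every grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a lattice in a Lie group $G$ and let $\Theta:\bR^k\to G$ be a polynomial map. We show that the trajectory $\Theta(\vx)\Gamma$ equidistributes in its closure over arbitrary expanding boxes with a vertex at the origin, with no product type or semisimplicity assumption. This answers a question of Shah. We then show that the discrete trajectory $\Theta(\alpha_1n_1,\dots,\alpha_kn_k)\Gamma$ has the same limit distribution, again over arbitrary boxes, for every mesh $(\alpha_1,\dots,\alpha_k)$ outside a set of Hausdorff dimension less than $k$. Each $n_i$ may run over the positive integers or over the primes.

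The proof combines Ratner's theorems and linearization with the Mellin transform and classical estimates for the Riemann zeta function. It needs no rate of equidistribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in a Lie group $G$. By Ratner's theorem \cite{RatnerDuke}, every orbit of a unipotent one-parameter subgroup on $G/\Gamma$ is uniformly distributed in its closure, and this closure is a finite volume orbit of a closed subgroup. Shah \cite{Shah94} extended the theorem to polynomial trajectories in several variables.

Shah's setting is the following. The groups $\Gamma\subset G$ are closed subgroups of a real algebraic group, and $G/\Gamma$ carries a $G$-invariant probability measure. The map $\Theta:\bR^k\to G$ is regular algebraic, so its matrix entries are polynomials, and $\Theta(\vzero)=e$. The closure of the trajectory is then an orbit $F\Gamma/\Gamma$ with an $F$-invariant probability measure $\mu_F$, and the averages over large balls centered at $\vzero$ converge to $\mu_F$. For the boxes $B(\vT)=[0,T_1]\times\dots\times[0,T_k]$ one would like to know that
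\begin{equation}\label{eq:box}
\frac1{|B(\vT)|}\int_{B(\vT)}f(\Theta(\vx)\Gamma)\,d\vx\longrightarrow\int f\,d\mu_F
\qquad\text{for all }f\in C_c(G/\Gamma).
\end{equation}

\begin{theorem}[Shah \cite{Shah94}]\label{thm:shah}
Suppose that $\Theta$ is of product type, that is, $\Theta(\vx)=\Theta_k(x_k)\cdots\Theta_1(x_1)$ with each $\Theta_i$ regular algebraic. Then \eqref{eq:box} holds as $\min_iT_i\to\infty$.
\end{theorem}

Shah asked whether the product type assumption is needed. Zhang removed it, at the price of restricting both the group and the boxes.

\begin{theorem}[Zhang \cite{Zhang}]\label{thm:zhang}
Suppose that $F$ is semisimple and algebraic, and fix $\lambda_1,\dots,\lambda_k>0$. Then \eqref{eq:box} holds for $\vT=(T^{\lambda_1},\dots,T^{\lambda_k})$ as $T\to\infty$.
\end{theorem}

The later work known to us treats one variable. Bersudsky, Shah and Xing \cite{BSX} allow non-contracting curves definable in a polynomially bounded o-minimal structure, and Xing \cite{Xing} obtains rates for polynomial curves in $SL_3(\bR)/SL_3(\bZ)$.

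Much less is known when the integral in \eqref{eq:box} is replaced by a sum. Consecutive sample points on a nonlinear trajectory drift far apart, and no invariance of the limit measure is visible. Conjectures of Shah \cite{Shah94} and Margulis \cite{Margulis} predict that unipotent orbits equidistribute at polynomial and at prime times. Polynomial times are understood on nilmanifolds \cite{Leibman}, and Venkatesh \cite{Venkatesh} treated the times $n^{1+\gamma}$, for small $\gamma$, on compact quotients of $SL_2(\bR)$. There are also results for typical initial points \cite{Bourgain,Katz}, but they say nothing about a given trajectory.

We answer Shah's question on boxes, and we prove the discrete statement for every polynomial trajectory and almost every grid. Our results hold in any Lie group, for the following class of maps.

\begin{definition}\label{def:poly}
Let $G$ be a Lie group with Lie algebra $\fg$. A smooth map $\Theta:\bR^k\to G$ is \emph{polynomial of degree at most $d$} if $\Ad\circ\Theta$ and the logarithmic derivatives $D_i\Theta=(\partial_i\Theta)\Theta^{-1}:\bR^k\to\fg$ are polynomial maps of total degree at most $d$. We write $\cR_d(\bR^k,G)$ for the set of these maps.
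\end{definition}

Inversion is a morphism of an algebraic group, so every map in Shah's setting lies in $\cR_d(\bR^k,G)$ for some $d$. Let $\bP$ be the set of primes and $\Gamma^0$ the identity component of $\Gamma$.

\begin{theorem}\label{thm:main}
Let $G$ be a Lie group and $\Gamma$ a closed subgroup such that $G/\Gamma$ carries a $G$-invariant probability measure. Let $\Theta\in\cR_d(\bR^k,G)$ with $\Theta(\vzero)=e$. Among the closed subgroups $F$ that contain $\Theta(\bR^k)\cup\Gamma^0$ and have $F\Gamma$ closed there is a smallest one. Its orbit $F\Gamma/\Gamma$ carries an $F$-invariant probability measure $\mu_F$, and the following hold.
\begin{enumerate}
\item The convergence \eqref{eq:box} holds as $\min_iT_i\to\infty$.
\item There is a set $E\subset(0,\infty)^k$ of Hausdorff dimension at most $k-c(d+2)^{-3}$, with $c>0$ an absolute constant, which has the following property. Let $\valpha\in(0,\infty)^k\setminus E$, let each of $\cA_1,\dots,\cA_k$ be $\bN$ or $\bP$, and put $\cA(\vN)=\prod_{i}(\cA_i\cap[1,N_i])$. Then for all $f\in C_c(G/\Gamma)$,
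\begin{equation}\label{eq:grid}
\frac1{\#\cA(\vN)}\sum_{\vn\in\cA(\vN)}f\big(\Theta(\alpha_1n_1,\dots,\alpha_kn_k)\Gamma\big)\longrightarrow\int f\,d\mu_F
\end{equation}
as $\min_iN_i\to\infty$.
\end{enumerate}
\end{theorem}

In both parts the side lengths are unrelated to one another. Including $\Gamma^0$ in $F$ does not change the orbit, which is the closure of the trajectory. An arbitrary initial point $g\Gamma$ is handled by applying the theorem to $g^{-1}\Theta g$. Part (2) appears to be new even for $k=1$ and $\Theta(t)=u(t^m)$, where it gives the following.

\begin{corollary}
Let $\Gamma$ be a lattice in a Lie group $G$, let $\{u(t)\}$ be an $\Ad$-unipotent one-parameter subgroup, let $x\in G/\Gamma$ and let $m\in\bN$. For all $\beta>0$ outside a set of Hausdorff dimension less than $1$, both $(u(\beta n^m)x)_{n\in\bN}$ and $(u(\beta p^m)x)_{p\in\bP}$ are uniformly distributed in $\overline{u(\bR)x}$.
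\end{corollary}

\begin{remark}
Exceptional meshes do occur. If $G/\Gamma=\bR/\bZ$ and $\Theta(\vx)=x_1\cdots x_k$, then every $\valpha$ with $\alpha_1\cdots\alpha_k$ rational is exceptional. So the dimension bound cannot be lowered below $k-1$, and we do not know whether $k-1$ is the true bound. Theorem \ref{thm:main} does not decide any prescribed mesh, and so it does not settle the conjectures of Shah and Margulis.
\end{remark}

\begin{example}
Let $G=SL_2(\bR)\ltimes\bR^2\subset SL_3(\bR)$, $\Gamma=SL_2(\bZ)\ltimes\bZ^2$ and
\[
\Theta(x,y)=\begin{pmatrix}1+xy&x^2&x\\-y^2&1-xy&0\\0&0&1\end{pmatrix}.
\]
The values of $\Theta$ on the two axes generate $G$. Hence $F=G$, which is not semisimple. Also $\Theta(x,y)\ne\Theta(0,y)\Theta(x,0)$, so $\Theta$ is not of product type. Neither Theorem \ref{thm:shah} nor Theorem \ref{thm:zhang} applies. By Theorem \ref{thm:main}, the trajectory of every affine lattice equidistributes in $G/\Gamma$ over arbitrary boxes, and so do its samples at $(\alpha_1p,\alpha_2q)$, $p,q\in\bP$, for almost every $(\alpha_1,\alpha_2)$.
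\end{example}

The proof of part (1) gives two further statements. Call a sequence of probability measures $\sigma_n$ on $\bR^k$ \emph{spreading} if $\sigma_n(\{|P|\le R\})\to0$ for every nonconstant real polynomial $P$ and every $R>0$. The first statement determines all star-shaped sets that can replace the boxes.

\begin{theorem}\label{thm:star}
Let $B_n\subset\bR^k$ be sets of finite positive measure with $sB_n\subset B_n$ for $0<s\le1$. The following are equivalent.
\begin{enumerate}
\item The normalized Lebesgue measures on $B_n$ are spreading.
\item For all $G,\Gamma,\Theta$ as in Theorem \ref{thm:main}, \eqref{eq:box} holds with $B_n$ in place of $B(\vT)$.
\end{enumerate}
Both hold if the $B_n$ are convex bodies containing $\vzero$ whose inradii tend to infinity.
\end{theorem}

The second allows arbitrarily sparse samples and only one dilation parameter, but gives convergence only in mean.

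\begin{theorem}\label{thm:mean}
Let $G,\Gamma,\Theta$ be as in Theorem \ref{thm:main}. Let $A_n=A_n^{(1)}\times\dots\times A_n^{(k)}$, where the $A_n^{(i)}\subset\bZ$ are finite sets with $\#A_n^{(i)}\to\infty$. Then for all $f\in C_c(G/\Gamma)$,
\[
\int_0^1\Big|\frac1{\#A_n}\sum_{\vx\in A_n}f(\Theta(s\vx)\Gamma)-\int f\,d\mu_F\Big|^2ds\longrightarrow0 .
\]
\end{theorem}

Without product structure, a limit measure is a priori unipotent invariant only locally, in a direction that varies with the parameter. This observation is the basis of \cite{Zhang}. There the directions are conjugated to a single one by Shah's twisting technique \cite{Shah09}, and this is where semisimplicity is used. We instead keep the parameter as a coordinate, and run the linearization method of Dani and Margulis \cite{DM} (see also \cite{MS}) with singular sets that move with it. Averaging along rays and the induction through normal subgroups follow \cite{Shah94}. The second moment argument for Theorem \ref{thm:mean} is of the kind used in \cite{CH,KSS,Sun}.

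For part (2), note that summing over $\alpha\bN$ is a convolution on the multiplicative group, whose multiplier is a zeta sum. The link between dilated functions and Dirichlet series goes back at least to Wintner \cite{Wintner}, and our treatment of primes is modeled on the classical use of zero density estimates for primes in short intervals, as in \cite{Selberg}. One can always pass from convergence for almost every mesh to convergence in continuous time \cite{BLM}. The converse fails for bounded measurable functions \cite{Marstrand}, but we show that it holds when the derivative grows polynomially.

This argument handles only the longest side of the box, since the speed of the trajectory need not be bounded by any power of a shorter side. To deal with the other sides, we show that equidistribution along a segment of fixed length forces equidistribution along every much longer segment. We then induct on $k$ in the space $G/\Gamma\times G/\Gamma$.

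We use the following notation.

(1) Lie groups are second countable, and unipotent means $\Ad$-unipotent. We put $X=G/\Gamma$ and write $\mu_X$ for its invariant probability measure.

(2) Vectors in $\bR^k$ are in boldface. We write $\valpha\vn$ for the coordinatewise product, and $\vN\to\infty$ for $\min_iN_i\to\infty$.

(3) We put $I=[0,1]$, with Lebesgue measure $m_I$. Test functions are real valued. All our limits of probability measures are probability measures, so convergence on $C_c$ implies convergence on bounded continuous functions.

Section \ref{sec:nondiv} contains reductions and nondivergence. Section \ref{sec:lin} treats moving singular sets. In Section \ref{sec:local} we obtain an equidistribution criterion for curves and prove Theorems \ref{thm:star} and \ref{thm:mean}. In Section \ref{sec:main} we prove the main theorem, assuming the number theoretic Lemma \ref{lem:mellin}, which is proved in Section \ref{sec:mellin}.

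\section{Polynomial trajectories and their nondivergence}\label{sec:nondiv}

By Definition \ref{def:poly}, the classes $\cR_d$ are preserved, with the same $d$, by the following operations: multiplying by a constant on either side; composing with an affine map $\bR^l\to\bR^k$; passing to a quotient group, or to a closed subgroup containing the image; and pairing two maps into $G\times G$.

We record three facts about a lattice $\Gamma$ in $G$.

\smallskip
(L1) If $H,L$ are closed subgroups, $H$ is connected and $H\subset L\Gamma$, then $H\subset L$. Indeed, by Baire's theorem some $H\cap L\gamma$ has interior in $H$, so $H\cap L$ is open in $H$.

(L2) If $H\cap\Gamma$ is a lattice in a closed subgroup $H$, then $H/H\cap\Gamma\to X$ is a closed embedding. We write $\mu_H$ for the invariant probability measure on its image. If $Q$ is a closed normal subgroup with $Q\Gamma$ closed, then $Q\cap\Gamma$ is a lattice in $Q$ and $Q\Gamma/Q$ is a lattice in $G/Q$. See \cite[Lemma 1.6, Theorem 1.13]{Rag}.

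(L3) For such a $Q$, the measure $g\mu_Q$ is the only $Q$-invariant probability measure on the fiber of $X\to G/Q\Gamma$ through $g\Gamma$. For bounded continuous $f$ put $f^Q(g\Gamma)=\int f(gx)\,d\mu_Q(x)$. This function is bounded, continuous and constant on fibers. Disintegrating over the fibers gives $\mu(f)=\mu(f^Q)$ for every $Q$-invariant probability measure $\mu$. In particular such a $\mu$ is determined by its image in $G/Q\Gamma$.

\begin{lemma}\label{lem:W}
Let $\Theta\in\cR_d(\bR^k,G)$ with $\Theta(\vzero)=e$. The closed subgroup $W$ generated by $\Theta(\bR^k)$ is generated by unipotent one-parameter subgroups.
\end{lemma}

\begin{proof}
The polynomial $\det\Ad\Theta$ divides its own partial derivatives, the quotients being $\operatorname{tr}\ad D_i\Theta$. So it equals $1$, and $\Ad\circ\Theta$ is a regular algebraic map into $SL(\fg)$. Let $W'$ be the abstract group generated by its image. Some product map $\prod_j\Ad\Theta(\vx_j)^{\pm1}$ dominates the Zariski closure of $W'$ \cite[Proposition 2.2]{Borel}, and is therefore a submersion at some real point. Hence $W'$ is open in the real points of its Zariski closure, and so it is closed. By \cite[Proposition 2.1]{Shah94}, the closed group generated by a regular algebraic map sending $\vzero$ to $e$ is generated by algebraic unipotent one-parameter subgroups. Thus $\Lie(W')$ is generated by nilpotent endomorphisms. Since $\Ad(W)=W'$, their preimages generate $\Lie(W)$. Finally, $W$ is connected.
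\end{proof}

\begin{proposition}\label{prop:hull}
In the setting of Theorem \ref{thm:main}, the smallest group $F$ exists, $\Gamma^0$ is normal in $F$, the group $F/\Gamma^0$ is connected, and $(F\cap\Gamma)/\Gamma^0$ is a lattice in it. Moreover $F\Gamma=\overline{W\Gamma}$.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is discrete. By Lemma \ref{lem:W} and Ratner's orbit closure theorem \cite{RatnerDuke}, $\overline{W\Gamma}=F\Gamma$ for a closed connected $F\supset W$ in which $F\cap\Gamma$ is a lattice. By (L1), this $F$ is the smallest group.

In general, push $\mu_X$ to a Grassmannian by $g\Gamma\mapsto\Ad(g)\Lie(\Gamma)$. Under a unipotent one-parameter subgroup, every point of the Grassmannian converges to a fixed point. By Poincar\'e recurrence the support of the image measure consists of fixed points, and this support contains $\Lie(\Gamma)$. So $W$ lies in the normalizer $G_2$ of $\Gamma^0$. The group $G_2$ contains $\Gamma$, and $G_2/\Gamma$ has a finite invariant measure by \cite[Lemma 1.6]{Rag}. Apply the discrete case to the lattice $\Gamma/\Gamma^0$ in $G_2/\Gamma^0$, and let $F$ be the preimage of the resulting group. If $F'$ is any competitor in $G$, then $(F'\cap G_2)\Gamma=F'\Gamma\cap G_2$ is closed, so $F\subset F'$.
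\end{proof}

We call $F$ the \emph{hull} of $\Theta$. We say that $\Theta$ is \emph{full} if $G$ is connected, $\Gamma$ is a lattice, $\Theta(\vzero)=e$ and $F=G$. After replacing $(G,\Gamma)$ by $(F/\Gamma^0,(F\cap\Gamma)/\Gamma^0)$, it is enough to prove our convergence statements for full maps, where $\mu_F=\mu_X$. From now on $G$ is connected and $\Gamma$ is a lattice.

Let $\cR_d^0(G)$ be the set of curves $\theta\in\cR_d(\bR,G)$ with $\theta(0)=e$. For such a curve, let $\nu_\theta$ be the image of $m_I$ under $s\mapsto(s,\theta(s)\Gamma)\in I\times X$. The following is a special case of \cite[Theorem 3.1]{Shah94}.

\begin{theorem}\label{thm:nondiv}
For every $d$ and $\epsilon>0$ there is a compact $K\subset X$ such that $\nu_\theta(I\times K)>1-\epsilon$ for all $\theta\in\cR^0_d(G)$.
\end{theorem}

Consequently every sequence $\nu_{\theta_n}$ with $\theta_n\in\cR^0_d(G)$ has a subsequence converging to a probability measure $\nu$. The first marginal of $\nu$ is $m_I$, so
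\begin{equation}\label{eq:disint}
\nu=\int_I\delta_s\otimes\mu_s\,ds
\end{equation}
for some probability measures $\mu_s$ on $X$.

\section{Linearization near moving singular sets}\label{sec:lin}

Let $\cH$ be the class of closed connected subgroups $H\subset G$ such that $H\cap\Gamma$ is a lattice in $H$, and such that the group generated by the unipotent one-parameter subgroups of $G$ lying in $H$ is ergodic for $\mu_H$. We include $\{e\}$, and we do not exclude $G$. For $H\in\cH$ with Lie algebra $\fh$, fix a nonzero $p_H\in\bigwedge^{\dim H}\fh$. The group $G$ acts on $\bigwedge\fg$ through $\Ad$, and we fix a Euclidean norm on this space.

\begin{theorem}[Ratner \cite{RatnerAnnals,RatnerDuke}; Dani and Margulis \cite{DM}]\label{thm:ratner}
Let $U$ be a unipotent one-parameter subgroup of $G$.
\begin{enumerate}
\item The class $\cH$ is countable.
\item Every $U$-invariant ergodic probability measure on $X$ has the form $g\mu_H$, with $H\in\cH$ and $g^{-1}Ug\subset H$.
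\item We have $\overline{U\Gamma}=H\Gamma$ for some $H\in\cH$ containing $U$.
\item For $H\in\cH$, the orbit $\Gamma p_H$ is closed and discrete. If $\gamma\in\Gamma$ normalizes $H$, then $\gamma p_H=\pm p_H$.
\end{enumerate}
\end{theorem}

We also use the growth property of polynomials \cite[Proposition 3.2]{KM}. If $\Phi\neq0$ is a real polynomial of degree at most $D$, where $D\geq1$, and $J$ is a compact interval, then
\begin{equation}\label{eq:good}
|\{s\in J:|\Phi(s)|<a\}|\le C_D\Big(\frac a{\sup_J|\Phi|}\Big)^{1/D}|J|\qquad(a>0).
\end{equation}

Let $Y:\bR\to\fg$ be a polynomial map such that every $\ad Y(s)$ is nilpotent. For $H\in\cH$ define the $\sigma$-compact sets
\begin{align*}
N(H,Y)&=\{(s,g\Gamma):s\in I,\ g\in G,\ Y(s)\in\Ad(g)\fh\},\\
S(H,Y)&=\bigcup_{H'\in\cH,\ \dim H'<\dim H}N(H',Y).
\end{align*}
For $x=g\Gamma$ put $\cV(x)=g\Gamma p_H$. Then $(s,x)\in N(H,Y)$ if and only if $Y(s)\wedge v=0$ for some $v\in\cV(x)$.

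\begin{lemma}\label{lem:unique}
If $(s,x)\in(I\times X)\setminus S(H,Y)$, then up to sign at most one $v\in\cV(x)$ satisfies $Y(s)\wedge v=0$.
\end{lemma}

\begin{proof}
Let $x=g\Gamma$ and suppose that $Y(s)\wedge g\gamma_ip_H=0$ for $i=1,2$. The group $U=g^{-1}\exp(\bR Y(s))g$ then lies in both groups $H_i=\gamma_iH\gamma_i^{-1}$. Write $\overline{U\Gamma}=H'\Gamma$ with $U\subset H'\in\cH$. Since $H_i\Gamma$ is closed, (L1) gives $H'\subset H_1\cap H_2$. Also $(s,x)\in N(H',Y)$, so $\dim H'\ge\dim H$. Hence $H_1=H'=H_2$, and $\gamma_1p_H=\pm\gamma_2p_H$ by Theorem \ref{thm:ratner}(4).
\end{proof}

\begin{proposition}\label{prop:lin}
Let $\theta_n\in\cR_d^0(G)$ and suppose that $\nu_{\theta_n}\to\nu$. Let $H\in\cH$ be nontrivial, with $\nu(N(H,Y)\setminus S(H,Y))>0$. Then there is $w\in\Gamma p_H$ such that
\[
\liminf_{n\to\infty}\ \sup_{s\in I}\|\theta_n(s)w\|<\infty .
\]
\end{proposition}

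\begin{proof}
By inner regularity there are $r,\epsilon>0$ and a compact set $C\subset N(H,Y)\setminus S(H,Y)$ with $\nu(C)=3\epsilon$, such that for each $(s,x)\in C$ some $v\in\cV(x)$ has $\|v\|<r$ and $Y(s)\wedge v=0$. Fix $D\ge\max(1,2d\dim G+2\deg Y)$, and choose $M\ge2$ with $2C_D(2/M^2)^{1/D}\le\epsilon$.

We claim that there are $\eta>0$ and an open set $\Omega\supset C$ such that, for $(s,x)\in\Omega$, up to sign at most one $v\in\cV(x)$ satisfies
\[
\|v\|\le Mr\quad\text{and}\quad\|Y(s)\wedge v\|\le M\eta .
\]
If not, there are $(s_j,g_j)\to(s,g)$ with $(s,g\Gamma)\in C$, and bounded sequences $w_j\ne\pm w_j'$ in $\Gamma p_H$, such that $Y(s_j)\wedge g_jw_j\to0$ and $Y(s_j)\wedge g_jw'_j\to0$. By Theorem \ref{thm:ratner}(4), $w_j$ and $w_j'$ are constant along a subsequence. This contradicts Lemma \ref{lem:unique} and proves the claim. After shrinking $\Omega$, we may also assume that for each $(s,x)\in\Omega$ some $v\in\cV(x)$ has $\|v\|<r$ and $\|Y(s)\wedge v\|<\eta$, because this is an open condition that holds on $C$.

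Put $E_n=\{s\in I:(s,\theta_n(s)\Gamma)\in\Omega\}$. Since $\Omega$ is open, $|E_n|>2\epsilon$ for large $n$. For $w\in\Gamma p_H$ consider
\[
\Phi_{n,w}(s)=r^{-2}\|\theta_n(s)w\|^2+\eta^{-2}\|Y(s)\wedge\theta_n(s)w\|^2,
\]
a polynomial of degree at most $D$. By the choice of $\Omega$, for every $s\in E_n$:
\begin{itemize}
\item[(a)] some $w$ has $\Phi_{n,w}(s)<2$;
\item[(b)] every $w$ with $\Phi_{n,w}(s)\le M^2$ has $\Phi_{n,w}(s)<2$.
\end{itemize}

Let $\mathcal F$ be the finite set $\{w\in\Gamma p_H:\|w\|\le Mr\}$. Let $E_n'$ be the set of $s\in E_n$ for which (a) holds with some $w\notin\mathcal F$. For such $s$ and $w$, let $J$ be the component of $\{\Phi_{n,w}\le M^2\}\cap I$ containing $s$. Since $\theta_n(0)=e$, we have $\Phi_{n,w}(0)>M^2$. So $\Phi_{n,w}$ equals $M^2$ at the left endpoint of $J$. By (b) and \eqref{eq:good},
\[
|E_n\cap J|\le C_D(2/M^2)^{1/D}|J|\le\epsilon|J|/2 .
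\]
Countably many such intervals cover $E'_n$. Any finite family of intervals has a subfamily with the same union in which no point is covered more than twice. Hence $|E_n'|\le\epsilon$.

It follows from (a) that for each large $n$, some $w\in\mathcal F$ has $\Phi_{n,w}<2$ on a subset of $I$ of measure at least $\epsilon/\#\mathcal F$. By \eqref{eq:good}, $\sup_I\Phi_{n,w}$ is then bounded independently of $n$. One $w$ occurs for infinitely many $n$.
\end{proof}

\section{Local unipotent invariance and equidistribution of curves}\label{sec:local}

The next lemma is the form of Zhang's local unipotent invariance that we need. For a curve $\theta$ we write $D\theta=\theta'\theta^{-1}$.

\begin{lemma}\label{lem:inv}
Let $\theta_n\in\cR_d^0(G)$, and suppose that $R_n=\sup_I\|D\theta_n\|\to\infty$. Along a subsequence, $\nu_{\theta_n}$ converges to a measure \eqref{eq:disint}, and $R_n^{-1}D\theta_n$ converges to a nonzero polynomial map $Y$. Every $\ad Y(s)$ is nilpotent, and for almost every $s$ the measure $\mu_s$ is invariant under $\exp(\bR Y(s))$.
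\end{lemma}

\begin{proof}
The subsequence exists by Theorem \ref{thm:nondiv}, and because the maps $R_n^{-1}D\theta_n$ lie on the unit sphere of a finite dimensional space. The curve $c(t)=\theta_n(s+t/R_n)\theta_n(s)^{-1}$ satisfies $c(0)=e$ and $Dc(t)=R_n^{-1}D\theta_n(s+t/R_n)$. By continuous dependence for ordinary differential equations,
\begin{equation}\label{eq:tangent}
\theta_n(s+t/R_n)\theta_n(s)^{-1}\longrightarrow\exp(tY(s))
\end{equation}
uniformly for $(s,t)$ in compact sets. The image of the left side under $\Ad$ is a polynomial in $t$ of degree at most $d$. Hence so is $\exp(t\ad Y(s))$, which means that $(\ad Y(s))^{d+1}=0$.

Fix $t$ and $h\in C_c((0,1)\times X)$, extended by zero. By \eqref{eq:tangent} and uniform continuity,
\begin{align*}
\int_Ih\big(s,\exp(tY(s))\theta_n(s)\Gamma\big)\,ds
&=\int_Ih\big(s+t/R_n,\theta_n(s+t/R_n)\Gamma\big)\,ds+o(1)\\
&=\nu_{\theta_n}(h)+o(1).
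\end{align*}
So $\nu$ is invariant under $(s,x)\mapsto(s,\exp(tY(s))x)$. By uniqueness of the disintegration, almost every $\mu_s$ is invariant under $\exp(tY(s))$ for all rational $t$, and hence for all $t$.
\end{proof}

\begin{definition}\label{def:obs}
An \emph{obstruction} for $(G,\Gamma)$ is a pair $(L,\kappa)$, where $L$ is a proper closed subgroup of $G$ and $\kappa$ is a function of polynomial curves, of one of the following two types. The norms are Euclidean.
\begin{itemize}
\item[(i)] $L$ is normal, $L\Gamma$ is closed, and $\kappa(\theta)=\int_I\|D\theta(s)\bmod\Lie(L)\|^2ds$.
\item[(ii)] $L$ is the stabilizer of a vector $w\in\bigwedge(\fg/\mathfrak q)$, where $\mathfrak q$ is an ideal of $\fg$ and $\Gamma w$ is closed, and $\kappa(\theta)=\int_I\|\theta(s)w-w\|^2ds$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:obs}
Let $(L,\kappa)$ be an obstruction, and let $\theta,\theta_n\in\cR_d^0(G)$.
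\begin{enumerate}
\item $L\Gamma$ is a closed proper subset of $G$.
\item If $\kappa(\theta)=0$, then $\theta(\bR)\subset L$.
\item If $\kappa(\theta_n)$ is bounded, $s_n\to0$ and $\theta_n(s_n)\Gamma\to x$, then $x\in L\Gamma/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type (ii) we have $L\Gamma=\{g:g^{-1}w\in\Gamma w\}$, which is closed. In both types $L\Gamma\ne G$ by (L1). This proves (1). Part (2) holds because the integrand defining $\kappa$ is a polynomial and $\theta(0)=e$.

For (3), the polynomial maps inside the norms have bounded coefficients. In type (i) this gives $\theta_n(s_n)L\to L$ in $G/L$, so $x$ projects to the base point of $G/L\Gamma$. In type (ii) it gives $\theta_n(s_n)w\to w$. Write $\theta_n(s_n)=g_n\gamma_n$ with $\gamma_n\in\Gamma$, $g_n\to g$ and $x=g\Gamma$. Then $\gamma_nw\to g^{-1}w$. So $g^{-1}w\in\Gamma w$, that is, $g\in L\Gamma$.
\end{proof}

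\begin{theorem}\label{thm:crit}
There is a countable family $\cO(G,\Gamma)$ of obstructions with the following property. If $\theta_n\in\cR_d^0(G)$ and $\kappa(\theta_n)\to\infty$ for every $(L,\kappa)\in\cO(G,\Gamma)$, then $\nu_{\theta_n}\to m_I\otimes\mu_X$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. For trivial $G$ take the empty family. Otherwise let $\cO(G,\Gamma)$ consist of:
\begin{itemize}
\item the obstruction of type (i) with $L=\{e\}$;
\item the obstructions of type (ii) given by those vectors $w\in\Gamma p_H$, $H\in\cH$, that are not fixed by $G$;
\item for each nontrivial normal $H\in\cH$, the pullbacks of the members of $\cO(G/H,H\Gamma/H)$.
\end{itemize}
To pull back $(L,\kappa)$, take the preimage of $L$ and evaluate $\kappa$ on the projected curve. This gives an obstruction of the same type. The family is countable by Theorem \ref{thm:ratner}(1).

It suffices to prove convergence along some subsequence of any given subsequence. The first obstruction gives $R_n\to\infty$, so Lemma \ref{lem:inv} provides $\nu$, $\mu_s$ and $Y$. By Theorem \ref{thm:ratner}(2), for almost every $s$ the ergodic components of $\mu_s$ under $\exp(\bR Y(s))$ have the form
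\begin{equation}\label{eq:comp}
g\mu_{H'},\qquad H'\in\cH,\quad Y(s)\in\Ad(g)\Lie(H').
\end{equation}
Such a component is carried by the slice of $N(H',Y)$ over $s$. So some $H\in\cH$ has $\nu(N(H,Y))>0$. Choose one of least dimension. Then $\nu(S(H,Y))=0$. Also $H\ne\{e\}$, because $Y$ has finitely many zeros.

Let $w\in\Gamma p_H$ be given by Proposition \ref{prop:lin}. By the hypothesis on $\theta_n$, the vector $w$ cannot define a member of $\cO(G,\Gamma)$. So $G$ fixes $w$, and $H$ is normal. It follows that $N(H,Y)=\{s\in I:Y(s)\in\fh\}\times X$. This set has positive measure and $Y$ is polynomial, so $Y(s)\in\fh$ for all $s$.

Consider a component \eqref{eq:comp}. The group $U=g^{-1}\exp(\bR Y(s))g$ lies in $H$. By ergodicity, $Uh\Gamma$ is dense in $H'\Gamma$ for some $h\in H'$. It is contained in the closed set $hH\Gamma$. Hence $H'\subset H\Gamma$, and $H'\subset H$ by (L1). On the other hand $\nu(S(H,Y))=0$, so for almost every $s$, almost every component has $\dim H'\ge\dim H$. For these components $H'=H$. Therefore almost every $\mu_s$ is $H$-invariant.

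By the induction hypothesis, applied to the projections of $\theta_n$ to $G/H$, almost every $\mu_s$ has the same image in $G/H\Gamma$ as $\mu_X$. By (L3), $\mu_s=\mu_X$.
\end{proof}

\begin{corollary}\label{cor:rays}
Let $\Theta\in\cR_d(\bR^k,G)$ be full and let $\sigma_n$ be spreading. Then for every bounded continuous $h$ on $I\times X$,
\[
\int_I\int h(s,\Theta(s\vx)\Gamma)\,d\sigma_n(\vx)\,ds\longrightarrow(m_I\otimes\mu_X)(h).
\]
\end{corollary}

\begin{proof}
We may assume that $G$ is nontrivial. List $\cO(G,\Gamma)$ as $(L_j,\kappa_j)_{j\geq1}$, with repetitions if necessary. Put $\theta_{\vx}(s)=\Theta(s\vx)$ and $P_j(\vx)=\kappa_j(\theta_{\vx})$. Each $P_j$ is a nonnegative polynomial with $P_j(\vzero)=0$. If it vanished identically, Lemma \ref{lem:obs} would put the hull of $\Theta$ inside $L_j$. So $P_j$ is nonconstant.

Let $\epsilon>0$. There is an $m$ such that $|\nu_{\theta_{\vx}}(h)-(m_I\otimes\mu_X)(h)|\le\epsilon$ whenever $P_1(\vx),\dots,P_m(\vx)>m$. Otherwise, choosing a counterexample for each $m$ would contradict Theorem \ref{thm:crit}. The $\sigma_n$-measure of the set of such $\vx$ tends to $1$.
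\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $\sigma_n$ be normalized Lebesgue measure on $B_n$. Assume (1), and let $\Theta$ be full. Apply Corollary \ref{cor:rays} to $h(s,x)=\omega(s)f(x)$, where $\omega$ is a continuous probability density supported in $[1-\epsilon,1]$. The integral $\int f(\Theta(s\vx)\Gamma)\,d\sigma_n(\vx)$ is the average of $f(\Theta(\cdot)\Gamma)$ over $sB_n\subset B_n$. It differs from the average over $B_n$ by at most $2(1-s^k)\|f\|_\infty$. Letting $n\to\infty$ and then $\epsilon\to0$ gives (2).

Conversely, apply (2) to $\Theta=\epsilon(P-P(\vzero))$ on $\bR/\bZ$. This gives $\limsup_n\sigma_n(\{|P|\le R\})\le2\epsilon R$ for every $\epsilon>0$, and (1) follows.

Now let $B_n$ be convex, with an inscribed ball of radius $r_n\to\infty$. For $\|\vh\|<r_n$, the set $B_n\cap(B_n-\vh)$ contains the image of $B_n$ under the homothety of ratio $1-\|\vh\|/r_n$ about the center of that ball. So translation by a bounded vector changes $\sigma_n$ by $o(1)$ in total variation. Given a nonconstant $P$, choose $\vh$ at which its top degree homogeneous part is nonzero. The leading term of $t\mapsto P(\vx+t\vh)$ does not depend on $\vx$. So the set of $t$ with $|P(\vx+t\vh)|\le R$ has measure at most a constant $C(P,R)$. Averaging over $0\le t\le S$ gives $\limsup_n\sigma_n(\{|P|\le R\})\le C(P,R)/S$ for every $S>0$. This proves (1).
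\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Uniform measures on products of finite sets of integers, with all cardinalities tending to infinity, are spreading. We check this by induction on the number of variables. Write a nonconstant $P$ as $P_0x_i^m$ plus terms of lower degree in $x_i$, where $m\ge1$ and $P_0\neq0$ does not involve $x_i$. Either $P_0$ is constant or the induction hypothesis applies to it. In both cases there is $a>0$ such that $|P_0|\ge a$ with probability tending to $1$. When the other variables are fixed and $|P_0|\geq a$, the inequality $|P|\le R$ forces $x_i$ to lie within $(R/a)^{1/m}$ of one of $m$ roots. This allows only boundedly many integers.

Let $\Theta$ be full. The map $(\vx,\vx')\mapsto(\Theta(\vx),\Theta(\vx'))$ generates the closed group $W\times W$, so it is full in $G\times G$ by Proposition \ref{prop:hull}. Apply Corollary \ref{cor:rays} to this map, the uniform measures on $A_n\times A_n$, and the function $(f-\mu_X(f))\otimes(f-\mu_X(f))$.
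\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Part (1) of Theorem \ref{thm:main} follows from Theorem \ref{thm:star}, since $B(\vT)$ is convex with inradius $\frac12\min_iT_i$. We turn to part (2). Fix $\cA_1,\dots,\cA_k$, and write $\bE_{\vn\le\vN}$ for the average over $\cA(\vN)$, where the $N_i\geq2$ are integers. A prime on a vector means that its first coordinate is omitted.

\subsection{Sampling along the longest side}

The only number theory we need is the following lemma, proved in Section \ref{sec:mellin}. Here $\|\cdot\|$ is total variation.

\begin{lemma}\label{lem:mellin}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $\cA$ be $\bN$ or $\bP$, and let $A\ge2$. For $N\ge2$, let $m_N$ be the uniform probability measure on $\{n/N:n\in\cA,\ n\le N\}$. Then
\[
m_N=m_I+\rho_N+r_N,
\]
where $\rho_N$ and $r_N$ are finite signed measures, $\|r_N\|\to0$, $\rho_N$ is supported in $[1/N,1]$, and
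\begin{equation}\label{eq:mellin}
\Big|\int t^{i\tau}\,d\rho_N(t)\Big|\ll_AN^{-c_0/A^2}\qquad\text{for }|\tau|\le N^A .
\end{equation}
\end{lemma}

Note that $\|\rho_N\|\le2+\|r_N\|$ is bounded. For the rest of this section put
\[
A=d+2,\qquad\eta=\frac{c_0}{A^2},\qquad\delta=\frac\eta{2A}=\frac{c_0}{2(d+2)^3}.
\]
Call a compactly supported probability measure $\lambda$ on $(0,\infty)^k$ \emph{thick} if every ball of radius $r\le1$ has $\lambda$-measure $O(r^{k-\delta})$. If $k\geq2$ and $\lambda$ is thick, then so is its image $\lambda'$ under $\valpha\mapsto\valpha'$. Indeed, the part of $\supp\lambda$ lying over a ball of radius $r$ is covered by $O(1/r)$ balls of radius $r$.

\begin{proposition}\label{prop:sample}
Let $\phi:\bR^k\to[-1,1]$ be smooth, with $\|\nabla\phi(\vx)\|\ll(1+\|\vx\|)^d$, and let $\lambda$ be thick. Then for $\lambda$-almost every $\valpha$,
\begin{equation}\label{eq:sample}
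\bE_{\vn\le\vN}\,\phi(\valpha\vn)-\bE_{\vn'\le\vN'}\int_0^1\phi(\alpha_1N_1t,\valpha'\vn')\,dt\longrightarrow0
\end{equation}
as $\vN\to\infty$ subject to $N_1=\max_iN_i$.
\end{proposition}

\begin{proof}
Choose $0<a<1<b$ with $\supp\lambda\subset(a,b)^k$, and write $N=N_1$. Implied constants below do not depend on $\vN$ or on $\valpha\in[a,b]^k$. Up to an error of at most $\|r_N\|$, the left side of \eqref{eq:sample} equals
\[
\Delta_{\vN}(\valpha)=\bE_{\vn'\le\vN'}\int\phi(\alpha_1Nt,\valpha'\vn')\,d\rho_N(t).
\]

Fix $\valpha'$. Let $\chi:\bR\to[0,1]$ be a smooth function with $|\chi'|\le2$, equal to $1$ on $[\log(a/N),\log b]$ and to $0$ at distance at least $1$ from this interval. Put
\[
\psi(y)=\chi(y)\,\bE_{\vn'\le\vN'}\,\phi(Ne^y,\valpha'\vn').
\]
Since all $N_i\le N$, we have $|\psi'|\ll N^{d+1}$. Thus $\|\psi\|_2^2\ll\log N$ and $\|\psi'\|_2^2\ll N^{2d+2}\log N$. For $\log a\le y\le\log b$,
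\[
\Delta_{\vN}(e^y,\valpha')=\int\psi(y+\log t)\,d\rho_N(t).
\]
As a function of $y\in\bR$, the right side has Fourier transform $\widehat\psi(\tau)\int t^{i\tau}d\rho_N(t)$. Apply Plancherel's theorem, using \eqref{eq:mellin} for $|\tau|\le N^A$ and $\|\rho_N\|\ll1$ for $|\tau|>N^A$. This gives
\begin{equation}\label{eq:L2}
\int_a^b|\Delta_{\vN}(\valpha)|^2\,d\alpha_1\ll N^{-2\eta}\|\psi\|_2^2+N^{-2A}\|\psi'\|_2^2\ll N^{-\eta}.
\end{equation}

Next, $\Delta_{\vN}$ has Lipschitz constant $O(N^{d+1})$ on $[a,b]^k$. Let $0<\epsilon<1$ and $r=N^{-A}$, and let $N$ be large in terms of $\epsilon$. If $\valpha\in\supp\lambda$ and $|\Delta_{\vN}(\valpha)|>\epsilon$, then the ball of radius $r$ about $\valpha$ lies in $[a,b]^k$, and $|\Delta_{\vN}|>\epsilon/2$ on it. Integrating \eqref{eq:L2} over $\valpha'$ shows that a maximal $2r$-separated set of such points has $O(\epsilon^{-2}N^{-\eta}r^{-k})$ elements. Hence
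\begin{equation}\label{eq:tail}
\lambda(\{|\Delta_{\vN}|>\epsilon\})\ll\epsilon^{-2}N^{-\eta}r^{-\delta}=\epsilon^{-2}N^{-\eta/2}.
\end{equation}

Restrict each $N_i$ to the values $\lceil(1+\epsilon)^j\rceil$, $j\ge1$. At most $j^{k-1}$ such vectors have $N_1=\max_iN_i=\lceil(1+\epsilon)^j\rceil$, so the bounds \eqref{eq:tail} are summable. By the Borel--Cantelli lemma, for $\lambda$-almost every $\valpha$ only finitely many of these vectors have $|\Delta_{\vN}(\valpha)|>\epsilon$. For a general $\vN$, round each $N_i$ up to the nearest permitted value. The first coordinate remains maximal. Once $\min_iN_i$ is large, both averages in \eqref{eq:sample} change by $O(\epsilon)$; when $\cA_i=\bP$ this uses the prime number theorem. Now let $\epsilon\to0$ along a sequence.
\end{proof}

\subsection{From short segments to long segments}

Let $k\ge2$ and let $\Theta$ be full. Write $\vx=(t,\vy)$ with $\vy\in\bR^{k-1}$, and define $\widetilde\Theta\in\cR_d(\bR^{k+1},G\times G)$ by
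\[
\widetilde\Theta(t_1,t_2,\vy)=\big(\Theta(t_1,\vy),\Theta(t_2,\vy)\big).
\]
Let $\widetilde F$ be its hull with respect to $\widetilde\Gamma=\Gamma\times\Gamma$.

\begin{lemma}\label{lem:Q}
There is a closed connected normal subgroup $Q$ of $G$ such that $Q\Gamma$ is closed, $\Theta(t,\vy)\in\Theta(0,\vy)Q$ for all $(t,\vy)$, and
\begin{equation}\label{eq:joining}
\mu_{\widetilde F}(\varphi_1\otimes\varphi_2)=\mu_X(\varphi_1\varphi_2^Q)
\end{equation}
for all bounded continuous functions $\varphi_1,\varphi_2$ on $X$.
\end{lemma}

\begin{proof}
Taking $t_1=t_2$ shows that $\widetilde F$ contains the diagonal copy of $W$. As $W\Gamma$ is dense in $G$, the closed set $\widetilde F\widetilde\Gamma$ contains the diagonal copy of $G$. By (L1), so does $\widetilde F$. Hence $Q=\{q:(e,q)\in\widetilde F\}$ is a closed normal subgroup, and $\widetilde F=\{(g,gq):g\in G,\ q\in Q\}$. In particular $\Theta(t,\vy)\in\Theta(0,\vy)Q$. The group $Q$ is connected because $\widetilde F$ is. The set $Q\Gamma$ is closed because $\{e\}\times Q\Gamma=\widetilde F\widetilde\Gamma\cap(\{e\}\times G)$. Finally, $\int\delta_{g\Gamma}\otimes g\mu_Q\,d\mu_X(g\Gamma)$ is an $\widetilde F$-invariant probability measure on $\widetilde F\widetilde\Gamma/\widetilde\Gamma$, so it equals $\mu_{\widetilde F}$.
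\end{proof}

Fix a sequence $f_1,f_2,\ldots\in C_c^\infty(X)$ that is dense in the unit ball of $C_0(X)$, and put $f_j^0=f_j-f_j^Q$. The quantity
\[
e_T(\vy)=\sum_{j\ge1}2^{-j}\Big|\frac1T\int_0^Tf_j^0(\Theta(t,\vy)\Gamma)\,dt\Big|^2\in[0,4]
\]
measures how far the arc $\Theta([0,T],\vy)\Gamma$ is from being equidistributed in its $Q$-orbit.

\begin{lemma}\label{lem:prop}
For every compact $K\subset X$ and $\epsilon>0$ there is $\xi>0$ with the following property. If $\Theta(0,\vy)\Gamma\in K$, $0<S\le\xi T$ and $e_S(\vy)\le\xi$, then $e_T(\vy)\le\epsilon$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\vy_n,S_n,T_n$ with $\Theta(0,\vy_n)\Gamma\in K$ and
\[
S_n/T_n\to0,\qquad e_{S_n}(\vy_n)\to0,\qquad e_{T_n}(\vy_n)>\epsilon .
\]
Along a subsequence, $\Theta(0,\vy_n)=g_n\gamma_n$ with $\gamma_n\in\Gamma$ and $g_n\to g$. By Lemma \ref{lem:Q}, the curves
\[
\theta_n(s)=g_n^{-1}\Theta(sT_n,\vy_n)\gamma_n^{-1}
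\]
belong to $\cR_d^0(Q)$. We identify $Q/Q\cap\Gamma$ with $Q\Gamma/\Gamma$. Note that
\begin{equation}\label{eq:fiber}
f_j^Q(\Theta(t,\vy_n)\Gamma)=f_j^Q(g_n\Gamma)\longrightarrow(g\mu_Q)(f_j).
\end{equation}

Suppose that $\kappa(\theta_n)\to\infty$ for every member of $\cO(Q,Q\cap\Gamma)$. Then Theorem \ref{thm:crit} gives $\int_If_j(g_n\theta_n(s)\Gamma)\,ds\to(g\mu_Q)(f_j)$ for all $j$. By \eqref{eq:fiber}, $e_{T_n}(\vy_n)\to0$, which is false. So, along a subsequence, $\kappa(\theta_n)$ is bounded for some obstruction $(L,\kappa)$ for $(Q,Q\cap\Gamma)$.

On the other hand, $e_{S_n}(\vy_n)\to0$ and \eqref{eq:fiber} show that the parameter measures on the arcs $g_n\theta_n([0,S_n/T_n])\Gamma$ converge to $g\mu_Q$. Hence every point of $Q\Gamma/\Gamma$ is the limit of a sequence $\theta_n(s_n)\Gamma$ with $s_n\to0$. By Lemma \ref{lem:obs}(3), $Q=L(Q\cap\Gamma)$. This contradicts Lemma \ref{lem:obs}(1).
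\end{proof}

\subsection{Induction on the number of variables}

For any $\Theta\in\cR_d(\bR^k,G)$, part (1) applied to $\Theta(\vzero)^{-1}\Theta$ shows that the averages of $\delta_{\Theta(\vx)\Gamma}$ over $B(\vT)$ converge to a probability measure as $\vT\to\infty$. Denote this limit by $\mu_\Theta$.

\begin{theorem}\label{thm:thick}
Let $\Gamma$ be a lattice in a connected Lie group $G$, let $\Theta\in\cR_d(\bR^k,G)$, and let $\lambda$ be thick. Then $\bE_{\vn\le\vN}\,\delta_{\Theta(\valpha\vn)\Gamma}\to\mu_\Theta$ as $\vN\to\infty$, for $\lambda$-almost every $\valpha$.
\end{theorem}

\begin{proof}
We keep $d$ fixed and use induction on $k$, for all $G$, $\Gamma$ and $\Theta$ at once. After a left translation and passage to the hull, we may assume that $\Theta$ is full. It is enough to test convergence on each $f_j$. By symmetry in the variables, it is also enough to consider those $\vN$ with $N_1=\max_iN_i$.

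The function $\phi(\vx)=f_j(\Theta(\vx)\Gamma)$ satisfies $|\partial_i\phi|\ll\|D_i\Theta\|\ll(1+\|\vx\|)^d$. By Proposition \ref{prop:sample}, it remains to prove that for $\lambda'$-almost every $\valpha'$,
\begin{equation}\label{eq:goal}
\bE_{\vn'\le\vN'}\,\frac1T\int_0^Tf_j(\Theta(t,\valpha'\vn')\Gamma)\,dt\longrightarrow\mu_X(f_j)
\qquad\text{as }(T,\vN')\to\infty .
\end{equation}
For $k=1$ there is no $\valpha'$, and this is part (1). Let $k\ge2$, and split $f_j=f_j^Q+f_j^0$.

\emph{The term $f_j^Q$.} Apply the induction hypothesis to $\Theta_0=\Theta(0,\cdot)$. For $\lambda'$-almost every $\valpha'$,
\begin{equation}\label{eq:face}
\bE_{\vn'\le\vN'}\,\delta_{\Theta(0,\valpha'\vn')\Gamma}\longrightarrow\mu_{\Theta_0}.
\end{equation}
Since $f_j^Q(\Theta(t,\vy)\Gamma)$ does not depend on $t$, the contribution of $f_j^Q$ to \eqref{eq:goal} tends to $\mu_{\Theta_0}(f_j^Q)$. For the same reason, $\mu_{\Theta_0}(f_j^Q)=\mu_\Theta(f_j^Q)$. This equals $\mu_X(f_j^Q)=\mu_X(f_j)$.

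\emph{Segments of fixed length.} Let $h=\sum_j2^{-j}f_j^0\otimes f_j^0$, a bounded continuous function on $X\times X$. We have $\mu_{\widetilde F}(h)=0$ by \eqref{eq:joining}, and
\begin{equation}\label{eq:eS}
e_S(\vy)=\frac1{S^2}\int_0^S\!\!\int_0^Sh\big(\widetilde\Theta(t_1,t_2,\vy)\widetilde\Gamma\big)\,dt_1\,dt_2 .
\end{equation}
For fixed $(t_1,t_2)$ the induction hypothesis applies to $\widetilde\Theta(t_1,t_2,\cdot)\in\cR_d(\bR^{k-1},G\times G)$. It shows that for $\lambda'$-almost every $\valpha'$,
\[
\bE_{\vn'\le\vN'}\,h\big(\widetilde\Theta(t_1,t_2,\valpha'\vn')\widetilde\Gamma\big)\longrightarrow\ell(t_1,t_2):=\mu_{\widetilde\Theta(t_1,t_2,\cdot)}(h).
\]
The function $\ell$ is a pointwise limit of continuous functions, so the set of $(t_1,t_2,\valpha')$ where this convergence holds is Borel. By Fubini's theorem, for $\lambda'$-almost every $\valpha'$ it holds for Lebesgue almost every $(t_1,t_2)$. For these $\valpha'$ and all $S>0$, dominated convergence gives
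\begin{equation}\label{eq:ebar}
\bE_{\vn'\le\vN'}\,e_S(\valpha'\vn')\longrightarrow\bar e_S:=\frac1{S^2}\int_0^S\!\!\int_0^S\ell(t_1,t_2)\,dt_1\,dt_2 .
\end{equation}
By the definition of $\ell$, the number $\bar e_S$ is also the limit, as $\vT'\to\infty$, of the average of $h(\widetilde\Theta(\cdot)\widetilde\Gamma)$ over $[0,S]^2\times B(\vT')$. By part (1) applied to $\widetilde\Theta$, these averages tend to $\mu_{\widetilde F}(h)=0$ as $(S,\vT')\to\infty$, with no relation between $S$ and $\vT'$. Therefore $\bar e_S\to0$ as $S\to\infty$.

\emph{The term $f_j^0$.} Fix $\valpha'$ satisfying \eqref{eq:face} and \eqref{eq:ebar}, and let $\epsilon>0$. Choose a compact $K\subset X$ whose interior has $\mu_{\Theta_0}$-measure greater than $1-\epsilon$. Take $\xi$ from Lemma \ref{lem:prop}, and then $S$ with $\bar e_S<\epsilon\xi$. Let $\vN'$ be large. By \eqref{eq:face}, the proportion of $\vn'$ with $\Theta(0,\valpha'\vn')\Gamma\notin K$ is less than $\epsilon$. By \eqref{eq:ebar} and Markov's inequality, so is the proportion with $e_S(\valpha'\vn')>\xi$. For the remaining $\vn'$, Lemma \ref{lem:prop} gives $e_T(\valpha'\vn')\le\epsilon$ for every $T\ge S/\xi$. Since $e_T\le4$, we get
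\[
\bE_{\vn'\le\vN'}\,e_T(\valpha'\vn')\le9\epsilon\qquad\text{for all }T\ge S/\xi .
\]
By the Cauchy--Schwarz inequality, the contribution of $f_j^0$ to \eqref{eq:goal} is then at most $3\cdot2^{j/2}\epsilon^{1/2}$ in absolute value. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Section \ref{sec:nondiv} we may assume that $\Theta$ is full. Let $E$ be the set of $\valpha$ for which \eqref{eq:grid} fails for some $f_j$ and one of the $2^k$ choices of the sets $\cA_i$. This is a Borel set, and outside it \eqref{eq:grid} holds for all $f\in C_c(X)$. Suppose that $E$ has positive $(k-\delta)$-dimensional Hausdorff measure. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, a compact subset of $E$ then supports a thick measure. This contradicts Theorem \ref{thm:thick}. So $E$ has dimension at most $k-\delta$, which is the assertion with $c=c_0/2$.
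\end{proof}

\section{Mellin transforms of the sampling measures}\label{sec:mellin}

We use the following classical results. The constants $c_1>0$ and $C\geq1$ are absolute, and $\varrho=\beta+i\gamma$ runs over the nontrivial zeros of the Riemann zeta function, with multiplicity.

\smallskip
(Z1) Let $\tau\ge2$ and $2\le M<M'\le2M$. Then
\[
\sum_{M<n\le M'}n^{i\tau}\ll
\begin{cases}
M/\tau&\text{if }\tau\le M,\\
M\exp\big(-c_1(\log M)^3/(\log\tau)^2\big)&\text{if }\tau\ge M.
\end{cases}
\]
These are the Kusmin--Landau inequality \cite[Chapter 8]{IK} and Vinogradov's estimate \cite[Theorem 2]{Ford}.

(Z2) Let $\Psi(t)=\sum_{n\le t}\Lambda(n)$, where $\Lambda$ is the von Mangoldt function. For $2\le t\le V$,
\[
\Psi(t)=t-\sum_{|\gamma|\le V}\frac{t^\varrho}\varrho-\log2\pi-\tfrac12\log(1-t^{-2})+R(t),
\]
where
\[
R(t)\ll\frac{t\log^2V}V+(\log t)\min\Big(1,\frac t{V\operatorname{dist}(t,\bZ)}\Big).
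\]
Moreover, every unit interval in $[-V,V]$ contains $O(\log V)$ ordinates $\gamma$. See \cite[Theorems 12.5 and 10.13]{MV}.

(Z3) For large $V$, every zero with $|\gamma|\le V$ satisfies the Vinogradov--Korobov bound $1-\beta\gg(\log V)^{-2/3}(\log\log V)^{-1/3}$. See \cite[Chapter 8]{IK}.

(Z4) For $0\le\sigma\le1/2$ and $V\geq2$, the number of zeros with $\beta\ge1-\sigma$ and $|\gamma|\le V$ is $O(V^{C\sigma^{3/2}}\log^CV)$. This density estimate of Hal\'asz--Tur\'an type is in \cite[Chapter 12]{Montgomery}; see also \cite{Ford}.

\begin{proof}[Proof of Lemma \ref{lem:mellin}]
We may assume that $N$ is large in terms of $A$, since for the other $N$ we can take $\rho_N=0$. Implied constants may depend on $A$. Our measures $\rho_N$ will be real, so we may assume that $0\le\tau\le N^A$.

\emph{The integers.} Let $\rho_N$ be the image under $t\mapsto t/N$ of
\[
\frac1N\Big(\sum_{n\le N}\delta_n-1_{[1,N]}(t)\,dt\Big).
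\]
Then $\|r_N\|=1/N$, and we have to bound $\sum_{n\le N}n^{i\tau}-\int_1^Nt^{i\tau}dt$.

If $\tau\le N^{1/2}$, comparing each term with the integral over an adjacent unit interval gives the bound $O(1+\tau\log N)=O(N^{1/2}\log N)$. Suppose that $\tau>N^{1/2}$. The integral is $O(N^{1/2})$, and so is the sum over $n\le N^{1/2}$. Split the rest of the sum into $O(\log N)$ blocks as in (Z1), with $N^{1/2}\le M\le N$. Each block contributes $O(N^{1/2}+N^{1-c_1/(8A^2)})$. This proves \eqref{eq:mellin} if $c_0$ is small enough.

\emph{The primes.} Put $V=N^{2A}$ and $\sigma_0=(4CA)^{-2}$. By (Z2), $R(t)\ll\log N$ on $[2,N]$, and
\[
\int_2^N|R(t)|\,\frac{dt}t\ll\frac{N\log^2V}V .
\]
Since $\tau\le N^A$ and $V\ge N^{A+2}$, integration by parts gives $\int_2^Nt^{i\tau}\,dR(t)\ll\log N$. Also $\log(1-t^{-2})$ has bounded variation on $[2,\infty)$. Hence
\begin{equation}\label{eq:explicit}
\sum_{n\le N}\Lambda(n)n^{i\tau}=\int_2^Nt^{i\tau}\Big(1-\sum_{|\gamma|\le V}t^{\varrho-1}\Big)dt+O(\log N).
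\end{equation}

Zeros close to the line $\beta=1$ could spoil a power saving, so we move their contribution into $r_N$. Let
\[
z(t)=\sum_{|\gamma|\le V,\ \beta>1-\sigma_0}t^{\varrho-1},
\]
which is real, and let $\rho_N$ be the image under $t\mapsto t/N$ of
\[
\frac1N\Big(\sum_{n\le N}\Lambda(n)\delta_n-(1-z(t))1_{[2,N]}(t)\,dt\Big).
\]
If $\beta\le1-\sigma_0$, then $\big|\int_2^Nt^{\varrho-1+i\tau}dt\big|\ll N^{1-\sigma_0}/(1+|\gamma+\tau|)$. By \eqref{eq:explicit} and the count of ordinates in (Z2),
\[
\Big|\int t^{i\tau}d\rho_N(t)\Big|\ll N^{-\sigma_0}\sum_{|\gamma|\le V}\frac1{1+|\gamma+\tau|}+\frac{\log N}N\ll N^{-\sigma_0}\log^2N .
\]
This gives \eqref{eq:mellin} for $c_0<(4C)^{-2}$.

It remains to show that $\|r_N\|\to0$. By the prime number theorem, $N^{-1}\sum_{n\le N}\Lambda(n)\delta_{n/N}$ differs from $m_N$ by $o(1)$ in total variation. So
\[
\|r_N\|\le o(1)+\frac1N\int_2^N|z(t)|\,dt\le o(1)+2\sum_{|\gamma|\le V,\ \beta>1-\sigma_0}N^{\beta-1}.
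\]
Group the zeros in this sum according to the integer $j$ with $j\le(1-\beta)\log N<j+1$. Each zero in the $j$th group has $N^{\beta-1}\le e^{-j}$. For $\sigma\le\sigma_0$ we have $V^{C\sigma^{3/2}}\le N^{\sigma/2}$. So (Z4), with $\sigma=\min(\sigma_0,(j+1)/\log N)$, shows that the $j$th group has $O(e^{j/2}\log^CN)$ members. By (Z3), it is empty unless $j\ge(\log N)^{1/4}$. The sum is therefore
\[
\ll(\log N)^C\sum_{j\ge(\log N)^{1/4}}e^{-j/2},
\]
which tends to $0$.
\end{proof}

\end{document}
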